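# Exact rogue waves in non-integrable spatially modulated Rabi-coupled Gross-Pitaevskii systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact rogue waves (RWs) of spatially modulated Rabi-coupled Gross-Pitaevskii (GP) systems are usually obtained by transforming the system to the integrable Manakov system. We show that, for Peregrine-type waves in analytic media, such a reduction is unavoidable with two components and unnecessary with three. For three components we construct time-independent traps and Rabi couplings that support an exact RW on a prescribed background density. This density may be any smooth positive periodic function, any smooth positive profile that is constant outside an interval, or an aperiodic profile of moderate contrast. Apart from exceptional profiles, the systems fail the Painlevé test and the waves are not rotated Manakov solutions. In a fixed medium the RW can be centred at any place and time, and its peak density can approach nine times the background. With $2K+1$ components we obtain $K$ RWs with independent centres.

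## 1. Introduction

The Peregrine solution [1] of the nonlinear Schrödinger (NLS) equation is the standard model of a rogue wave (RW), a large excitation localized in both space and time. Its vector counterparts are known for the Manakov system [2] with two [3], three [4] and arbitrarily many [5] components. RWs are also known on the periodic standing waves of the NLS equation [6]. The Peregrine wave has now been observed in a two-component Bose-Einstein condensate [7]; see [8] for a recent review.

Condensates also allow Rabi coupling and spatial modulation. A uniform Rabi coupling can be removed by a rotation [9], and suitably related dispersion, nonlinearity and trap can be removed by a similarity transformation [10]. Kanna, Annamalar Sheela and Babu Mareeswaran [11] combined these steps to obtain RWs of spatially modulated two- and three-component Gross-Pitaevskii (GP) systems. They proposed the case of more components as a further problem. A gauge transformation plays the same role for inhomogeneous spin-orbit coupling [12, 13], and some non-integrable couplers inherit the Peregrine wave through a scalar reduction [14]. In each case the RW is the image of a solution of an integrable equation.

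For stationary states integrability is not needed, since the trap can be designed to fit the state [15]. For a RW this design problem is overdetermined, because functions of $x$ alone must sustain a prescribed evolution in $(x,t)$. It is therefore natural to ask whether a static medium can carry an exact RW that does not come from the Manakov system.

We find that the answer depends on the number of components. With two components, a Peregrine-type wave in an analytic medium is always a transformed Manakov solution (Theorem 1). With three, there are exact RWs in non-integrable media, and the background density is a free function (Theorems 2 and 3). This function is additional to the one free function of [11]. To our knowledge these are the first closed-form RWs of such static systems that are not reductions to an integrable equation.

Our tools are classical. We use the Painlevé expansion [16], applied to variable-coefficient NLS equations in [17], and the binary Darboux transformation [18]. Treating the NLS equation as a linear equation with a self-consistent potential follows [19]. Darboux formulas for RWs based on a Lyapunov identity or a $2\times2$ determinant appear in [20, 21]. The new observation is that, for a coupling matrix $U(y)$, the Darboux method only requires $U'$ to annihilate the auxiliary vectors actually used. We arrange this by building these vectors from their Gram matrix.

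Section 2 treats two components, section 3 three components, and section 4 the case of $2K+1$ components. Section 5 concludes.

## 2. Two-component GP equation with Rabi coupling

### 2.1. Description of the system

We consider
$$i\psi_t+\gamma(x)\psi_{xx}+2g(x)|\psi|^2\psi+V(x)\psi=0,\qquad \psi\in\mathbb C^M, \tag{1}$$
with $\gamma,g>0$ and $V(x)$ Hermitian. The diagonal entries of $V$ describe the traps, and the off-diagonal entries $-\sigma_{jl}(x)$ are the Rabi couplings. In [11], $M=2$ or $3$, the trap is common to all components, and $\sigma_{jl}$ is constant.

### 2.2. Transformation to the Manakov system

Put $N=\gamma^{1/4}$, $y=\int dx/N^2$ and $\psi=N(x)q(y,t)$. Then (1) becomes
$$iq_t+q_{yy}+2G(y)|q|^2q+U(y)q=0,\qquad G=gN^2,\quad U=V+N^3N_{xx}I. \tag{2}$$
We assume that $y$ ranges over all of $\mathbb R$. This holds if $\gamma$ is bounded on the line, and also between consecutive zeros of the amplitudes $N$ used in [11]. Primes denote $d/dy$.

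The conditions of [11] say that $G=1$ and $U$ is constant. Slightly more generally, if
$$G=1,\qquad U=U_0+\kappa yI, \tag{3}$$
then $q=\exp(iU_0t+i\kappa yt-i\kappa^2t^3/3)\,Q(y-\kappa t^2,t)$ reduces (2) to the Manakov system $iQ_T+Q_{YY}+2|Q|^2Q=0$ [9, 22]. Any positive constant $G$ can be scaled to $1$.

### 2.3. Conditions at a moving pole

A RW is regular for real $t$ but has poles at complex $t$, and these constrain the medium. Write $W=2Gq^\dagger q$.

**Lemma 1.** *Let $M$ be arbitrary and let $G,U$ be real-analytic. Suppose that a solution $q$ of (2) and its adjoint $q^\dagger$ continue meromorphically near a point with real $y$ and complex $t$. Suppose they have at most simple poles, on a curve $y=X(t)$ through that point with $\dot X\neq0$, with residues $b\neq0$ and $c$. Then $G$ is constant, and there is a real constant $\kappa$ such that*
$$U'(X)\,b=\kappa b,\qquad c\,U'(X)=\kappa c. \tag{4}$$
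*These relations, with the same $\kappa$, hold for the residues of all simple-pole solutions of the linear equation $i\chi_t+\chi_{yy}+(W+U)\chi=0$ and of its adjoint.*

*Proof.* Let $\zeta=y-X(t)$ and expand $q=b\zeta^{-1}+b_0+\cdots$, $q^\dagger=c\zeta^{-1}+c_0+\cdots$, $W=\sum w_l\zeta^l$. Orders $\zeta^{-3}$ and $\zeta^{-2}$ give
$$w_{-2}=-2,\quad G\,cb=-1,\quad 2b_0=(w_{-1}+i\dot X)b,\quad 2c_0=(w_{-1}-i\dot X)c .$$
The residue of $q^\dagger q$ is therefore $-w_{-1}/G$. Computed from $W/(2G)$, it is $w_{-1}/(2G)-(1/G)'$. Hence it equals $-\frac23(1/G)'(X)$. By the continuity equation $(q^\dagger q)_t=i(q^\dagger q_y-q_y^\dagger q)_y$, this residue is independent of $t$. So $1/G$ is affine, and being positive on $\mathbb R$ it is constant. We take $G=1$; then $w_{-1}=0$.

Now write $q=e^{i\dot X\zeta/2}\sum b_j\zeta^j$ and $q^\dagger=e^{-i\dot X\zeta/2}\sum c_j\zeta^j$, with $b_{-1}=b$ and $c_{-1}=c$. The potential becomes
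$$W+U+\tfrac14\dot X^2-\tfrac12\ddot X\zeta=-2\zeta^{-2}+H_0+H_1\zeta+H_2\zeta^2+\cdots,$$
where $H_1=U'(X)-\kappa(t)$ with a scalar $\kappa(t)$, and $H_2=w_2+\frac12U''(X)$. The next four orders give $b_0=c_0=0$ and
$$\begin{aligned}
2b_1&=i\dot b+H_0b, & H_1b&=0, & 4b_3+i\dot b_1+H_0b_1+H_2b&=0,\\
2c_1&=-i\dot c+cH_0, & cH_1&=0, & 4c_3-i\dot c_1+c_1H_0+cH_2&=0.
\end{aligned} \tag{5}$$
The middle pair is (4), and its derivation used only the linear equation.

It remains to show that $\kappa$ is constant. Contract the last pair with $c$ and $b$, add, and use the first pair to eliminate $H_0$. Since $w_2=2(cb_3+c_1b_1+c_3b)$, we get
$$2w_2+i\,\frac{d}{dt}(cb_1-c_1b)+2cH_2b=0 .$$
Here $2(cb_1-c_1b)=i\,d(cb)/dt=0$ and $2cH_2b=-2w_2+cU''b$. Thus $cU''b=0$. Differentiating $U'(X)b=\kappa b$ and multiplying by $c$ gives $\dot\kappa\,cb=\dot X\,cU''b=0$. Finally, $\kappa$ is real because $U'$ is Hermitian for real $y$. ∎

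In particular, with a common trap and uniform Rabi couplings, a single moving simple pole forces (3), whatever the number of components.

### 2.4. General Peregrine-type waves

We call $q$ a *Peregrine-type wave* if $|q|^2$ is rational in $t$ and $q$ is a finite sum
$$q=\sum_j e^{i\mu_jt}R_j,\qquad R_j=h_j(y)+\frac{B_j(y)}{t-\tau(y)}+\frac{C_j(y)}{t-\bar\tau(y)}. \tag{6}$$
Here the $\mu_j$ are distinct and real, all functions of $y$ are real-analytic, $\tau$ is non-constant with $\operatorname{Im}\tau>0$, and the $B_j,C_j$ do not all vanish identically. This class contains the two-component RWs of [11], including those accompanied by boomeronic solitons.

**Theorem 1.** *Let $M\le2$ and let $G,U$ be real-analytic. If (2) has a Peregrine-type solution $q$, then $G$ is constant. Moreover, either $U=U_0+\kappa yI$, or $q$ is a constant vector times a solution of a scalar equation of type (3). In both cases $q$ is a transformed Manakov solution.*

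*Proof.* Since $W$ is rational in $t$, each $e^{i\mu_jt}R_j$ solves the linear equation of Lemma 1. Work on an interval where $\tau'\ne0$ and some $B_j$ or $C_j$ is nonzero. The triple-pole terms of that equation or its adjoint show that $W$ has a double pole at $t=\tau$, so $q$ has a nonzero residue there. By Lemma 1 we may take $G=1$, and all $B_j,C_j$ lie in $\ker(U'-\kappa)$. If $U'\equiv\kappa I$ we are done.

Otherwise $M=2$, and on a subinterval $B_j=\beta_je$ and $C_j=\beta_j^*e$, where $e(y)$ is a smooth unit vector and $\beta_j,\beta_j^*$ are independent scalars. Let $e_\perp$ be a unit vector orthogonal to $e$, and put $\theta=e_\perp^\dagger e'$. We have $W\sim-2\tau'^2/(t-\tau)^2$ at $\tau$, and the conjugate relation at $\bar\tau$. Projecting the double-pole terms of the equation for $R_j$ onto $e_\perp$ gives
$$\beta_j\theta=\tau'\,e_\perp^\dagger h_j,\qquad \beta_j^*\theta=\bar\tau'\,e_\perp^\dagger h_j . \tag{7}$$
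Rationality gives $|q|^2=\sum|R_j|^2$, whose double pole at $\tau$ yields $\sum\overline{\beta_j^*}\,\beta_j=-\tau'^2$. Multiplying this by $|\theta|^2$ and using (7), we find
$$-|\theta|^2=\sum_j|e_\perp^\dagger h_j|^2 .$$
Both sides must vanish. So $e$ can be taken constant and $q$ is parallel to it, for all $y$ by analyticity. Equation (2) then makes $e$ an eigenvector of $U$, and $U'e=\kappa e$ makes the eigenvalue affine. ∎

## 3. Spatially varying three-component Rabi-coupled GP systems

With three components, (4) leaves room for $U'$ to act in the direction orthogonal to both residues. We exploit this for
$$iq_t+q_{yy}+2|q|^2q+U(y)q=0,\qquad q\in\mathbb C^3. \tag{8}$$
For any $\gamma=N^4$ as in section 2.2, a solution of (8) gives the solution $\psi=Nq$ of (1) with $g=N^{-2}$ and $V=U-N^3N_{xx}I$.

### 3.1. General rogue wave solution

Let $n(y)$ be a smooth function, the desired background density, with $n,n',n''$ bounded. Let $E$ be real and $\lambda>0$. Suppose that
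$$\phi''+2n\phi=E\phi \tag{9}$$
has real solutions $\phi_+$ and $\phi_-$, square integrable at $-\infty$ and $+\infty$ respectively, with $\phi_+'\phi_--\phi_+\phi_-'=1$. Set
$$A_+=\int_{-\infty}^y\phi_+^2,\qquad A_-=\int_y^\infty\phi_-^2,\qquad \Theta=\int_{y_0}^y\phi_+\phi_- .$$
Introduce the row $\varphi=(\phi_+,\phi_-)$ and the matrices $\mathcal A=\operatorname{diag}(A_+,A_-)$, $\Lambda=\operatorname{diag}(\lambda,-\lambda)$, $\mathcal E=EI$. Define
$$P=2\lambda\mathcal A-\varphi^T\varphi,\qquad p=\varphi\Lambda-\varphi',\qquad \Gamma=\begin{pmatrix}P&p^T\\ p&n\end{pmatrix}. \tag{10}$$
With $\xi=\varphi\mathcal A^{-1/2}$ and $\eta=\varphi'\mathcal A^{-1/2}$, the normalized form of $\Gamma$ is
$$\hat\Gamma=\begin{pmatrix}2\lambda I-\xi^T\xi&(\xi\Lambda-\eta)^T\\ \xi\Lambda-\eta&n\end{pmatrix}. \tag{11}$$
We call $(n,E,\lambda)$ *admissible* if

- (A1) $\hat\Gamma(y)\ge\delta I$ for all $y$, for some $\delta>0$;
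- (A2) $A_+A_-$ is bounded and $\liminf_{|y|\to\infty}|\Theta(y)/y|>0$.

Sections 3.5–3.7 verify these conditions for three classes of densities.

**Theorem 2.** *Let $(n,E,\lambda)$ be admissible. There are a smooth, bounded, real symmetric $3\times3$ matrix $U(y)$ and real vectors $h(y),r_\pm(y)$ such that $h$ is a stationary solution of (8) with $|h|^2=n$. For every centre $(y_0,t_0)\in\mathbb R^2$, the same equation has the smooth solution*
$$q=h-\frac{(A_-\phi_++z\phi_-)\,r_++(\bar z\phi_+-A_+\phi_-)\,r_-}{D}, \tag{12}$$
*where $z=\Theta+i(t-t_0)$ and $D=|z|^2+A_+A_-$. It satisfies*
$$|q|^2=n+\partial_y^2\ln D,\qquad |q-h|\le2\lambda\sqrt{\frac{A_+A_-}{D}}=O\Big(\frac1{|y|+|t|}\Big). \tag{13}$$
*Moreover $U'=\nu(y)\,ee^T$, where $\nu$ is a scalar and $e(y)$ is a unit vector normal to $r_+$ and $r_-$.*

The next two subsections prove this. We keep the order of matrix factors throughout, so that the argument can be reused in section 4.

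### 3.2. Construction of the Rabi matrix

Let $J=\varphi^T\varphi'-\varphi'^T\varphi$. The definitions and the Wronskian condition give
$$\varphi''+2n\varphi=\varphi\mathcal E,\qquad P'=\varphi^Tp+p^T\varphi,\qquad \Lambda J-2\lambda\mathcal A\mathcal E\ \text{ is symmetric}. \tag{14}$$
Put $d=p'-n\varphi=\varphi'\Lambda-\varphi\mathcal E+n\varphi$, and let $F(y)$ solve the linear equation
$$F'=F\,\Gamma^{-1}\mathcal C,\qquad \mathcal C=\begin{pmatrix}p^T\varphi&d^T\\ n\varphi&n'/2\end{pmatrix},\qquad F(0)=\Gamma(0)^{1/2}. \tag{15}$$
By (14), $\mathcal C+\mathcal C^T=\Gamma'$. Hence $F^TF$ and $\Gamma$ both solve $X'=\mathcal C^T\Gamma^{-1}X+X\Gamma^{-1}\mathcal C$ with the same initial value. So $F^TF=\Gamma$ and $F^TF'=\mathcal C$.

Write $F=(r,h)$ with $r=(r_+,r_-)$. The first block column of $\mathcal C$ is the last column of $\Gamma$ multiplied by $\varphi$. Therefore
$$r'=h\varphi,\qquad r^Tr=P,\qquad h^Tr=p,\qquad |h|^2=n,\qquad h'^Tr=d. \tag{16}$$
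Since $F$ is invertible, we may define $U$ by
$$Ur=h\varphi'-h'\varphi-r\mathcal E,\qquad Uh=-h''-2nh. \tag{17}$$
The second relation says that $h$ is a stationary solution. Neither $F$ nor $U$ involves $(y_0,t_0)$.

*Symmetry.* From (16) and (17),
$$r^TUr=(\Lambda J-2\lambda\mathcal A\mathcal E)+\mathcal E\varphi^T\varphi+\varphi^T\varphi\mathcal E-\varphi'^T\varphi'-n\varphi^T\varphi,$$
which is symmetric by (14). Differentiating $h'^Tr=d$ gives
$$h''^Tr=d'-\tfrac12n'\varphi=p\mathcal E-2np-n\varphi'+\tfrac12n'\varphi .$$
Consequently
$$(Uh)^Tr=n\varphi'-\tfrac12n'\varphi-p\mathcal E=h^TUr .$$
Thus $F^TUF$ is symmetric, and so is $U$.

*The derivative of $U$.* Differentiating the first relation in (17) gives $U'r+Uh\varphi=-(h''+2nh)\varphi$. By the second relation,
$$U'r=0. \tag{18}$$
As $U'$ is symmetric, $U'=\nu ee^T$.

*Boundedness.* Condition (A1) gives $|\xi|^2\le2\lambda$ and $|\xi\Lambda-\eta|^2\le2\lambda n$, so $\xi$ and $\eta$ are bounded. The matrix $\hat F=(r\mathcal A^{-1/2},h)$ has Gram matrix $\hat\Gamma$, so $\hat F$ and $\hat F^{-1}$ are bounded. Next, $h'^T\hat F=(d\mathcal A^{-1/2},n'/2)$ is bounded, and hence so is $h'$. The formula for $h''^Tr$ and the identity $h''^Th=n''/2-|h'|^2$ bound $h''$ in the same way. By (17), $U\hat F$ is bounded, and hence so is $U$.

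### 3.3. Darboux transformation

Put $f=\varphi e^{-i\mathcal Et}$, $\Omega=re^{-i\mathcal Et}$ and
$$S=\begin{pmatrix}A_+&z\\ \bar z&-A_-\end{pmatrix}.$$
Then $S$ is Hermitian, $\det S=-D\neq0$, and
$$S_y=f^\dagger f,\qquad S_t=i(f_y^\dagger f-f^\dagger f_y),\qquad \Lambda S+S\Lambda=2\lambda e^{i\mathcal Et}\mathcal Ae^{-i\mathcal Et}. \tag{19}$$
Equations (16) and (17) give
$$\begin{gathered}\Omega_y=hf,\qquad i\Omega_t+\Omega_{yy}+U\Omega=2hf_y,\\ h^T\Omega=f\Lambda-f_y,\qquad \Omega^\dagger\Omega=\Lambda S+S\Lambda-f^\dagger f.\end{gathered} \tag{20}$$
Define
$$\chi=S^{-1}f^\dagger,\qquad q=h-\Omega\chi,\qquad W=2n+2(f\chi)_y .$$
This $q$ is (12), and $f\chi=\operatorname{tr}(S^{-1}S_y)=\partial_y\ln|\det S|$.

Apply $i\partial_t+\partial_y^2+2n$, which annihilates $f^\dagger$, to $S\chi=f^\dagger$. Since $iS_t+S_{yy}=2f^\dagger f_y$, the result is
$$i\chi_t+\chi_{yy}+W\chi=0 .$$
With $\mathcal L=i\partial_t+\partial_y^2+W+U$, the first line of (20) then gives
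$$\mathcal L(\Omega\chi)=2hf_y\chi+2hf\chi_y=(W-2n)h=\mathcal Lh .$$
So $\mathcal Lq=0$. The second line of (20), together with $\chi^\dagger S=f$, gives
$$\begin{aligned}|q|^2&=n-2\operatorname{Re}\big[(f\Lambda-f_y)\chi\big]+2\operatorname{Re}(f\Lambda\chi)-(f\chi)^2\\ &=n+2\operatorname{Re}(f_y\chi)-(f\chi)^2=n+(f\chi)_y .\end{aligned}$$
Thus $W=2|q|^2$. This shows that $q$ solves (8) and proves the density formula in (13).

Finally, $\hat S=\mathcal A^{-1/2}S\mathcal A^{-1/2}$ is Hermitian with $\hat S^2=\dfrac{D}{A_+A_-}I$. Both $\|r\mathcal A^{-1/2}\|^2$ and $|\xi|^2$ are at most $2\lambda$. This gives the bound in (13), and (A2) gives its decay. Theorem 2 is proved. ∎

As a check, take $n$ constant and $E=2n+k^2$. Then
$$D=(t-t_0)^2+\frac{(y-y_0)^2}{4k^2}+\frac1{16k^4}.$$
The matrices $\hat\Gamma$ and $\hat F^TU\hat F$ are constant, so $\nu=(\operatorname{tr}U)'=0$. We recover a Manakov RW, with peak density $n+8k^2$.

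### 3.4. Absence of a reduction to the Manakov system

**Theorem 3.** *If $n$ is not real-analytic, or is a non-constant trigonometric polynomial, then $U$ is not constant. Whenever $U$ is not constant, the following hold.*

*(a) No substitution $q=\mathcal O(y,t)\,Q(Y(y,t),T(y,t))$, with $\mathcal O$ invertible and $(Y,T)$ local coordinates, maps all Manakov solutions to solutions of (8).*

*(b) For the wave (12), there is no unitary $\mathcal O(t)$ such that $\mathcal O(t)q$ solves the Manakov system.*

*(c) If $n$ is analytic, (8) fails the Painlevé test.*

*Proof.* Suppose $U$ is constant. Then $h$ solves an analytic ordinary differential equation, so $n$ is analytic. In an eigenbasis of $U$ we have $h_j''+(2n+u_j)h_j=0$. The bounded functions $\rho_l=\sum_j(-4u_j)^lh_j^2$ therefore satisfy
$$\rho_0=n,\qquad \rho_{l+1}'=\rho_l'''+8n\rho_l'+4n'\rho_l .$$
If $n$ is a trigonometric polynomial with top frequency $\omega>0$, induction shows that $\rho_l$ is one with top frequency exactly $(l+1)\omega$. The $\rho_l$ are then linearly independent. This is impossible, since they all lie in the span of the finitely many $h_j^2$.

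Now let $U$ be non-constant, so that $U'$ has rank one on some interval.

(a) The $Y$-derivatives of a Manakov solution can be prescribed freely at a point. After substitution, the coefficient of $Q_{YYYY}$ forces $T_y=0$, so $Y_y\ne0$. The terms linear in $Q_Y$ and in $Q$ give
$$(iY_t+Y_{yy})\mathcal O+2Y_y\mathcal O_y=0,\qquad i\mathcal O_t+\mathcal O_{yy}+U\mathcal O=0 .$$
By the first equation, $\mathcal O$ is a scalar function times a matrix depending only on $t$. By the second, $U'$ is then a multiple of $I$, a contradiction.

(b) Every solution of (8) obeys the momentum balance
$$\partial_t\big(2\operatorname{Im}q^\dagger q_y\big)+\partial_y\big(4|q_y|^2-(|q|^2)_{yy}-2|q|^4\big)=2q^\dagger U'q .$$
The left side is unchanged by $q\mapsto\mathcal O(t)q$ and vanishes for Manakov solutions. For (12), the right side equals $2\nu(e^Th)^2$ by (18). This is not identically zero, because invertibility of $F$ gives $e^Th\neq0$.

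(c) The test requires the residues $b,c$ to be arbitrary subject to $cb=-1$. By (5), $b$ must be an eigenvector of $U'(X)$. ∎

Part (b) shows that the wave itself is new. It is not a known wave to which an inactive potential has been added.

### 3.5. Aperiodic backgrounds and the peak height

**Proposition 1.** *Suppose $E-2n=a(y)^2+m'(y)$ with $a,m$ smooth, $|m|\le\varepsilon$, and $k_1+2\varepsilon\le a\le k_2-2\varepsilon$, where $k_1>0$. If $\lambda>2k_2$ and*
$$\inf n>\frac{2k_2(\lambda-k_1)^2}{\lambda}+\frac{\lambda(k_2-k_1)^2}{\lambda-2k_2}, \tag{21}$$
*then $(n,E,\lambda)$ is admissible, and*
$$|q(y_0,t_0)|^2\ge n(y_0)+8k_1^2-4(k_2-k_1)^2. \tag{22}$$

*Proof.* For $u=\phi'/\phi-m$, equation (9) reads $u'=a^2-(u+m)^2$. The interval $[k_1+\varepsilon,k_2-\varepsilon]$ is forward invariant. Letting the initial point tend to $-\infty$ gives, by compactness, a solution that stays in it on all of $\mathbb R$. Together with the reflected argument, this gives positive solutions $\phi_\pm$ with
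$$v_\pm:=\pm\phi_\pm'/\phi_\pm\in[k_1,k_2].$$
It follows that $\phi_+\phi_-=1/(v_++v_-)$ and $\xi_\pm^2=\phi_\pm^2/A_\pm\in[2k_1,2k_2]$. This proves (A2).

The upper block of $\hat\Gamma$ is at least $(2\lambda-4k_2)I$. Put $\hat p=\xi\Lambda-\eta$, whose entries are $\pm(\lambda-v_\pm)\xi_\pm$. The Schur complement of the upper block is
$$n-\frac1{2\lambda}\left(|\hat p|^2+\frac{(\hat p\,\xi^T)^2}{2\lambda-|\xi|^2}\right).$$
We have $|\hat p|^2\le4k_2(\lambda-k_1)^2$, $|\hat p\,\xi^T|\le2\lambda(k_2-k_1)$ and $|\xi|^2\le4k_2$. So (21) bounds the complement away from zero, which proves (A1).

At the centre $z=0$, and direct differentiation gives
$$\partial_y^2\ln D=2v_+\xi_+^2+2v_-\xi_-^2-(\xi_+^2-\xi_-^2)^2 .$$
This yields (22). ∎

For example, take $m=0$, $k_1=0.9$, $k_2=1$, $\lambda=2.1$ and $E=4.2$. The right side of (21) is less than $1.59$. Hence every smooth profile with $1.6\le n\le1.695$ and bounded $n',n''$ is admissible, however irregular it is. Wherever the RW is centred, its density there exceeds $4.79$ times the local background.

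More generally, fix $k^2<\inf n$. Condition (21) holds when $\lambda$ is slightly above $2k$ and $k_1,k_2$ are close enough to $k$. As the contrast of $n$ tends to zero, the density ratio guaranteed by (22) can therefore be brought arbitrarily close to $9$.

### 3.6. Optical lattice backgrounds

**Proposition 2.** *Let $n$ be smooth, positive and periodic, let $\lambda>0$, and let $E_0$ be the top of the spectrum of $\partial_y^2+2n$. Then $(n,E,\lambda)$ is admissible for all $E>E_0$ close enough to $E_0$.*

*Proof.* We use the following facts from Floquet theory [23]. For $E>E_0$, equation (9) has solutions $e^{\pm ky}u_\pm(y)$ with $u_\pm$ positive and periodic. The exponent $k$ increases continuously from $0$. As $k\to0$, the suitably normalized $u_\pm$ converge in $C^1$ to the positive periodic solution $u_0$ at $E_0$.

The quantities $|\xi|$ and $|\eta|$ do not depend on the normalization of $\phi_\pm$. Since $A_\pm\ge e^{\pm2ky}\min u_\pm^2/(2k)$, we have $|\xi|^2+|\eta|^2=O(k)$ uniformly in $y$. Thus $\hat\Gamma\to\operatorname{diag}(2\lambda,2\lambda,n)$ uniformly, which gives (A1). Both $A_+A_-$ and $\phi_+\phi_-$ are periodic and nowhere zero, which gives (A2). ∎

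By Theorem 3, every lattice $n=\bar n+\beta\cos\omega y$ with $0<|\beta|<\bar n$ and $\omega>0$ thus carries exact RWs in a non-integrable medium. The waves supplied by Proposition 2 are low when $k$ is small. For short periods we can instead use Proposition 1, with $E=2\bar n+k^2$, $a=k$ and $m=-(2\beta/\omega)\sin\omega y$. For any $k^2<\bar n-|\beta|$, this gives RWs whose excess density at the centre tends to $8k^2$ as $\omega\to\infty$.

### 3.7. Localized defects

**Proposition 3.** *Let $n$ be smooth and positive, with $n=n_\infty$ for $|y|\ge L$, and let $\lambda>0$. Then $(n,2n_\infty+k^2,\lambda)$ is admissible for all small $k>0$.*

*Proof.* Temporarily normalize $\phi_\pm=e^{k(L\pm y)}$ on $\pm y\le-L$. Their Wronskian is entire in $k$ and positive for large $k$, so it is nonzero for all small $k>0$. After division by it, $\phi_+\phi_-\to1/(2k)$ and $A_+A_-\to1/(16k^4)$ as $|y|\to\infty$. This is (A2).

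For (A1) it suffices to show that $\xi,\eta\to0$ uniformly as $k\to0$. By reflection we need only treat the $+$ entries. Fix $\ell\ge1$ and let $k\le1/\ell$.

- For $y\le-L$, we have $\xi_+^2=2k$ and $\eta_+^2=2k^3$.
- For $-L\le y\le L+\ell$, the functions $\phi_+,\phi_+'$ are bounded uniformly in $k$, while $A_+\ge1/(2k)$.
- For $y\ge L+\ell$, we have $\phi_+''=k^2\phi_+$ on $[y-\ell,y]$. Rescale this interval to unit length and use equivalence of norms on the solution space, which is uniform for $0\le k\ell\le1$. This gives $\phi_+^2+\ell^2\phi_+'^2\le c_0A_+/\ell$ with an absolute constant $c_0$.

Hence $\limsup_{k\to0}\sup_y(\xi_+^2+\eta_+^2)\le c_0/\ell$ for every $\ell\ge1$. ∎

The bump or dip may have any size. A non-constant profile of this kind is not analytic, so Theorem 3 applies.

## 4. Systems with $2K+1$ components

**Theorem 4.** *Let $n$ be smooth, positive and periodic, and let $K\ge1$. There is a smooth, bounded, real symmetric $(2K+1)\times(2K+1)$ matrix $U(y)$ for which (8) has a stationary solution $h$ of density $n$. For any $K$ centres $(y_j,t_j)$, the same equation has a smooth solution with*
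$$|q-h|\le\frac{\mathrm{const}}{1+\min_j\big(|y-y_j|+|t-t_j|\big)},$$
*where the constant is independent of the centres. Near each centre, $q$ tends to a wave of the form (12) as the other centres recede. Theorem 3 holds for these systems and solutions.*

*Proof.* Choose $E_1,\dots,E_K>E_0$ with Floquet exponents $k_j=j\epsilon$, and let $\phi_{\pm j}$ be the corresponding solutions of (9). Put
$$\varphi=(\phi_{+1},\dots,\phi_{+K},\phi_{-1},\dots,\phi_{-K}),\qquad \Lambda=\operatorname{diag}(\lambda I,-\lambda I),$$
$$\mathcal E=\operatorname{diag}(\mathcal E_0,\mathcal E_0),\qquad \mathcal E_0=\operatorname{diag}(E_1,\dots,E_K).$$
Let $\mathcal A=\operatorname{diag}(\mathcal A_+,\mathcal A_-)$, where
$$(\mathcal A_+)_{jl}=\int_{-\infty}^y\phi_{+j}\phi_{+l},\qquad (\mathcal A_-)_{jl}=\int_y^\infty\phi_{-j}\phi_{-l}.$$
Define $\Gamma$ by (10).

With the normalization of Proposition 2, as $\epsilon\to0$,
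$$\epsilon\,e^{\mp(k_j+k_l)y}(\mathcal A_\pm)_{jl}\to\frac{\langle u_0^2\rangle}{j+l}$$
uniformly in $y$, where $\langle\cdot\rangle$ is the mean over a period. The limit is a positive definite Cauchy matrix. Hence $|\xi|^2+|\eta|^2=O(\epsilon)$, and (A1) holds for small $\epsilon$. We now fix such an $\epsilon$ and normalize each pair $\phi_{\pm j}$ to have Wronskian $1$.

The first two relations in (14) are immediate. Since $J'=\varphi^T\varphi\mathcal E-\mathcal E\varphi^T\varphi$, the diagonal blocks of $J$ are $\pm(\mathcal A_\pm\mathcal E_0-\mathcal E_0\mathcal A_\pm)$. So $\Lambda J-2\lambda\mathcal A\mathcal E$ has diagonal blocks $-\lambda(\mathcal A_\pm\mathcal E_0+\mathcal E_0\mathcal A_\pm)$ and off-diagonal blocks $\lambda J_{+-}$ and $\lambda J_{+-}^T$. It is therefore symmetric, and section 3.2 produces $h$, $r$ and a symmetric $U$ with $U'r=0$.

Next set
$$S=e^{i\mathcal Et}\begin{pmatrix}\mathcal A_+&Z\\ Z^\dagger&-\mathcal A_-\end{pmatrix}e^{-i\mathcal Et},$$
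$$Z_{jj}=z_j=\int_{y_j}^y\phi_{+j}\phi_{-j}+i(t-t_j),\qquad Z_{jl}=\frac{\phi_{+j}\phi_{-l}'-\phi_{+j}'\phi_{-l}}{E_l-E_j}\quad(j\ne l).$$
Differentiation verifies (19). Since $\Lambda S+S\Lambda>0$, the matrix $S$ is invertible. Section 3.3 then shows that $q=h-\Omega S^{-1}f^\dagger$ solves (8).

For the estimates, let $\Delta$ be the diagonal matrix with entries $e^{\pm k_jy}$, ordered as in $\varphi$. It commutes with $\mathcal E$ and $\Lambda$. The quantities $\varphi\Delta^{-1}$, $\varphi'\Delta^{-1}$ and $\Delta^{-1}\mathcal A\Delta^{-1}$ are periodic. The boundedness argument of section 3.2, with $\Delta^{-1}$ in place of $\mathcal A^{-1/2}$, bounds $U$ and $\Omega\Delta^{-1}$.

Put $\tilde S=\Delta^{-1}S\Delta^{-1}$. The matrix $\Lambda\tilde S+\tilde S\Lambda$ is uniformly positive, so $\tilde S^{-1}$ is uniformly bounded. Each row and column of $\tilde S$ contains exactly one of the entries $z_j,\bar z_j$, and all other entries are bounded independently of the centres. Hence
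$$\|\tilde S^{-1}\|\le\frac{\mathrm{const}}{1+\min_j|z_j|}.$$
Since $\phi_{+j}\phi_{-j}$ is periodic and nowhere zero, this gives the stated decay. If $|z_l|\to\infty$ for all $l\neq j$, block inversion leaves only the $2\times2$ block of index $j$, which gives (12). Finally, $r$ has rank $2K$, so $U'=\nu ee^T$ and the proof of Theorem 3 applies unchanged. ∎

## 5. Conclusion

We have shown that exact RWs in a static, spatially modulated, Rabi-coupled condensate do not require integrability. Among analytic media, three is the smallest number of components for which a Peregrine-type wave can avoid the Manakov reduction used in [11]. For three components the background density is a free function subject only to (A1) and (A2). The traps, the Rabi couplings and the RW are then found from the linear equations (9) and (15) and from quadratures. The same construction gives $K$ independently placed RWs for $2K+1$ components.

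The matrix $U$ is determined by the chosen density and cannot be prescribed independently; Lemma 1 shows that some such restriction is necessary. We have not studied the stability of these waves, and Theorem 1 does not cover higher-order RWs. It would be interesting to find the smallest number of components that allows a RW of given order in a non-integrable medium.
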